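\documentclass[10pt,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\vac}{\mathrm{vac}}
\begin{document}
\title{Critical parameters for a single photon shared by many observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wie\'sniak and \.Zukowski studied how much loss and decoherence a
single-photon Bell test can tolerate, and reported a critical efficiency of
$17.2\%$. We show that this figure cannot be reached with two settings per
observer, but that with more observers and settings the critical efficiency
tends to zero. Weak coherent fields and on/off detectors suffice, and no
events are discarded. For $N$ observers and no decoherence we give an explicit
inequality which is violated whenever the overall efficiency exceeds
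$8/(N+3)$. For $m$ settings and decoherence parameter $l$ we find the exact
boundary: a violation exists for some $N$ if and only if the efficiency
exceeds $1/[1+l(m-1)]$. The lowest single-photon threshold previously proved
was, to our knowledge, $3/5$.
\end{abstract}
\maketitle

The Bell theorem \cite{Bell} turns local realism into a hypothesis that can be
tested, and it underlies device-independent quantum information processing. In
optical tests the main obstacle is photon loss. If too few photons are
registered, a local model can use the missing events to imitate the quantum
predictions. Photon-pair experiments overcame this only with very efficient
channels and detectors \cite{2015}. It has long been known that the pair may
be replaced by one photon split between the observers, together with local
oscillators \cite{TAN,Hardy,BW,Bjork}. We shall see that such a test has no
positive efficiency threshold, once the photon may be split among many
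observers.

Let us first recall what is known about the efficiency $\eta$ that is needed.
For two observers with two settings each, local realism implies the
Clauser-Horne (CH) inequality \cite{CH}
\begin{equation}
P(c,d)+P(c,d')+P(c',d)-P(c',d')-P(c)-P(d)\le 0 .
\label{ch}
\end{equation}
With photon pairs it can be violated down to $\eta=2/3$ \cite{Eberhard}.
Wie\'sniak and \.Zukowski \cite{WZ} analysed the single-photon scheme of
Bj\"ork, Jonsson, and S\'anchez-Soto \cite{Bjork}, with loss and with a
decoherence parameter $l$ ($l=1$ means full coherence). They concluded that
(\ref{ch}) is violated for $l>(3-\eta)/(2\sqrt2)$, and hence down to
$\eta=3-2\sqrt2\approx17.2\%$. This conclusion does not hold. At $\eta=1$ the
probabilities from which it is derived give $P_{++}+P_{+-}=3/4$, although the
marginal $P_+$ is $1/2$. For $l=1$ the correlation matrix of their state has
singular values $\eta,\eta,|1-2\eta|$, so by the Horodecki criterion
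\cite{Horodecki} the true CH threshold is $1/\sqrt2$. Numerical evidence quoted
in \cite{Div} suggests that for two observers more settings do not help. With
displacements and on/off detectors the CH threshold is $82.6\%$
\cite{Wildfeuer}.

Sharing the photon among $N$ observers has so far brought a moderate gain.
Values near $2/3$ were found in \cite{CB,Barnea}, and displacement-based tests
were studied in \cite{BC}. The lowest proved threshold known to us is that of
Divi\'anszky {\em et al.} \cite{Div}. It requires ideal qubit measurements and
tends to $3/5$ for large $N$, a value which these authors conjectured to be
optimal for two settings. Our results are the bound (\ref{result1}), which
decreases as $8/N$, and the exact condition (\ref{result2}) for any number of
settings.

The scheme is as follows. A single photon enters a balanced $N$-port splitter,
and each output leads to one observer. As in \cite{Bjork}, every observer also
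receives a part of a common coherent beam. The observer uses it to displace the
signal mode by a locally chosen real amplitude $\alpha$, and records whether an
on/off detector clicks. Both results count as outcomes, so every run enters the
statistics.

We allow the two imperfections considered in \cite{WZ}. The photon survives
with probability $\eta$, and the coherences between its paths are multiplied by
$l\in[0,1]$. If $\ket{j}$ denotes one photon at observer $j$ and vacuum
elsewhere, the state is
\begin{equation}
\rho=(1-\eta)\ket{\vac}\bra{\vac}
+\frac{\eta}{N}\Big(\sum_j\ket{j}\bra{j}+l\sum_{i\ne j}\ket{i}\bra{j}\Big).
\label{state}
\end{equation}
For $N=2$ this is the state of \cite{WZ}, up to a local phase. Mixing a mode
with a finite coherent field on a beam splitter is exactly a loss followed by a
displacement. A loss placed after a displacement can be moved in front of it by
rescaling $\alpha$. Thus $\eta$ is the overall efficiency, detectors included,
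and no strong-field approximation is involved. For local operators $X^{(j)}$
with Fock matrix elements $X^{(j)}_{ab}$ we have
\begin{equation}
\mathrm{Tr}\Big[\rho\bigotimes_jX^{(j)}\Big]
=(1-\eta)\prod_jX^{(j)}_{00}
+\frac{\eta}{N}\sum_jX^{(j)}_{11}\prod_{i\ne j}X^{(i)}_{00}
+\frac{\eta l}{N}\sum_{i\ne j}X^{(i)}_{01}X^{(j)}_{10}
\prod_{r\ne i,j}X^{(r)}_{00}.
\label{trace}
\end{equation}

A click is described by $E=1-\ket{-\alpha}\bra{-\alpha}$, where $\ket{-\alpha}$
is a coherent state. Hence $E_{00}=1-e^{-\alpha^2}$,
$E_{01}=E_{10}=\alpha e^{-\alpha^2}$ and $E_{11}=1-\alpha^2e^{-\alpha^2}$. For
$\alpha\neq0$ we write these elements as
\begin{equation}
E_{00}=p,\qquad E_{01}=pz,\qquad E_{11}=p(z^2+d),
\qquad\text{with}\qquad
z=\frac{\alpha}{e^{\alpha^2}-1},\qquad
d=\frac{1-(1+\alpha^2)e^{-\alpha^2}}{p^2}.
\label{effect}
\end{equation}
Every real $z\ne0$ occurs for some $\alpha$, so we may specify a setting by its
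value of $z$. Large $|z|$ means a weak field, and
\begin{equation}
pz^2\to1,\qquad d\to\tfrac12\qquad\text{as }|z|\to\infty .
\label{weak}
\end{equation}
For $l=1$, Eq.~(\ref{trace}) gives the probability that $n$ given observers all
click, whatever happens at the other stations:
\begin{equation}
P=\frac{\eta}{N}\Big(\prod_{j=1}^np_j\Big)
\Big[\frac N\eta-\sum_{j=1}^n(1-d_j)+\Big(\sum_{j=1}^nz_j\Big)^2\Big].
\label{prob}
\end{equation}

Before looking for violations, let us see what is impossible. Suppose that each
observer chooses among $m$ arbitrary measurements. They may involve a coherent
local oscillator, since this is merely a local ancilla. Let
$\ket{W}=\sum_j\ket{j}/\sqrt N$ and
$\sigma=\frac1m\ket{W}\bra{W}+(1-\frac1m)\ket{\vac}\bra{\vac}$. Then
\begin{equation}
\rho=l\eta m\,\sigma+\frac{(1-l)\eta}{N}\sum_j\ket{j}\bra{j}
+\big[1-\eta-l\eta(m-1)\big]\ket{\vac}\bra{\vac}.
\label{decomp}
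\end{equation}
The state $\sigma$ has a local model, by the usual extension argument
\cite{Terhal,Div,Mehboudi}. Spread one photon evenly over $Nm$ modes, assign
$m$ of them to each observer, and perform the $k$th measurement on the $k$th
mode. Any selection of one mode per observer is in the state $\sigma$, so the
list of all $Nm$ results is a hidden variable that reproduces its statistics.
The other terms in (\ref{decomp}) are product states. Therefore, for every $N$,
\begin{equation}
\eta\le\frac1{1+l(m-1)}\quad\Longrightarrow\quad
\text{no inequality with $m$ settings per observer is violated.}
\label{nogo}
\end{equation}
In particular, no two-setting test works at $\eta\le1/2$.

We now construct an inequality for $N\ge m\ge3$. The settings are numbered
$k=0,1,\dots,m-1$. Let $P(k_1,\dots,k_n)$ be the probability that $n$ distinct
observers click with settings $k_1,\dots,k_n$, averaged over all ordered
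choices of these observers. Write $C$ for the list $0,1,\dots,m-2$, write $C_k$
for this list with $k$ deleted, and put $L=N-m+1$. We claim that every local
realistic theory obeys
\begin{equation}
L\Big[P(C,m-1)+\frac12\sum_{k=1}^{m-2}P(C,k)\Big]
\le P(C)+\frac L2\sum_{k=1}^{m-2}\ \sum_{r,s=k+1}^{m-1}P(C_k,r,s)
+\frac{L(L-1)}2\sum_{r,s=1}^{m-1}P(C,r,s),
\label{ineq}
\end{equation}
where the last term is absent if $L=1$. The use of one observer per setting,
of widely separated weak settings, and of a factor $1/2$ for a repeated setting
goes back to P\'al and V\'ertesi \cite{PV}. They need a coherent superposition
of $\ket{W}$ with the vacuum, and their inequality involves only $N$- and
$(N-1)$-fold coincidences. Here the vacuum admixture is incoherent. We make up
for this with a balancing setting, $k=0$, and with the $L$ observers who take
no part in $C$.

To prove (\ref{ineq}), recall that a local model is a probability distribution
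of numbers $a_j(k)\in\{0,1\}$, where $a_j(k)=1$ means that observer $j$ clicks
under setting $k$. Averaging the model over permutations of the observers
changes no term of (\ref{ineq}), so we may assume it to be permutation
invariant. Number the observers from $0$, call those with $j\ge m-1$ outer
(there are $L$ of them), and define
\begin{equation}
\chi=\prod_{k=0}^{m-2}a_k(k),\qquad
u_j(k)=\max_{r>k}a_j(r),\qquad u_j(m-1)=0 .
\end{equation}
Sorting by the highest setting at which observer $j$ clicks gives
$u_j(0)=\sum_{k=1}^{m-1}a_j(k)[1-u_j(k)]$. The integer
$Y=\sum_{j\ \mathrm{outer}}u_j(0)$ satisfies $Y\le1+Y(Y-1)/2$, and $Y(Y-1)/2$
is the sum of $u_i(0)u_j(0)$ over pairs of outer observers. Multiply by $\chi$,
average, and use $u_j(0)\le\sum_{r\ge1}a_j(r)$ on the right-hand side. For any
outer observer $i$ this yields
\begin{equation}
L\sum_{k=1}^{m-1}\mean{\chi\,a_i(k)[1-u_i(k)]}
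\le P(C)+\frac{L(L-1)}2\sum_{r,s=1}^{m-1}P(C,r,s).
\label{step1}
\end{equation}
The term with $k=m-1$ equals $P(C,m-1)$. For $1\le k\le m-2$ the product
$\chi\,a_i(k)$ is unchanged when observers $i$ and $k$ are exchanged. Since
$u+u'\le1+uu'$ for $u,u'\in\{0,1\}$,
\begin{align}
\mean{\chi\,a_i(k)u_i(k)}
&=\tfrac12\mean{\chi\,a_i(k)[u_i(k)+u_k(k)]}\nonumber\\
&\le\tfrac12P(C,k)+\tfrac12\mean{\chi\,a_i(k)u_i(k)u_k(k)}\nonumber\\
&\le\tfrac12P(C,k)+\tfrac12\sum_{r,s>k}P(C_k,r,s).
\label{step2}
\end{align}
In the last step we dropped the factors $a_i(k)$ and $a_k(k)$ and bounded each
maximum by a sum. Inserting (\ref{step2}) into (\ref{step1}) gives
(\ref{ineq}).

For the quantum value, take $l=1$ and choose, with $q>1$,
\begin{equation}
z_k=q^k\quad(k=1,\dots,m-1),\qquad z_0=-\sum_{k=1}^{m-2}q^k .
\label{settings}
\end{equation}
The values of $z$ in the list $C$ then add up to zero, which is a destructive
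interference of the photon's paths. Put $w=(\eta/N)\prod_{k=0}^{m-2}p_k>0$ and
let $q\to\infty$ at fixed $N$, $m$ and $\eta>0$. From (\ref{weak}) and
(\ref{prob}), for $k,r,s\ge1$,
\begin{align}
P(C)/w&=\frac N\eta-\sum_{j=0}^{m-2}(1-d_j)\ \to\ \frac N\eta-\frac{m-1}2,\\
P(C,k)/w&=p_k\big[z_k^2+O(1)\big]\ \to\ 1,\\
P(C,r,s)/w&=p_rp_s\big[(z_r+z_s)^2+O(1)\big]
=O\big(q^{-2\min(r,s)}\big)\ \to\ 0,\\
P(C_k,r,s)/w&=\frac{p_rp_s}{p_k}\big[(z_r+z_s-z_k)^2+O(1)\big]
=O\big(q^{2k-2\min(r,s)}\big)\ \to\ 0\qquad(r,s>k).
\end{align}
After division by $w$, the left-hand side of (\ref{ineq}) tends to $Lm/2$, and
the right-hand side to $N/\eta-(m-1)/2$. Hence (\ref{ineq}) is violated for all
sufficiently large finite $q$ whenever
\begin{equation}
\eta>\frac{2N}{m(N-m+2)-1}.
\label{etaNm}
\end{equation}
With $m=\lfloor N/2\rfloor+1$ this bound equals $8/(N+4)$ for even $N$, and
$8N/(N^2+4N-1)$ for odd $N$. We conclude that {\em a single photon shared by
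$N\ge6$ observers, with $l=1$, violates local realism whenever}
\begin{equation}
\eta>\frac{8}{N+3}.
\label{result1}
\end{equation}
By the formula for even $N$, six observers need only $\eta>80\%$, which
improves on the two-observer value for on/off detectors. Ten observers need
$\eta>4/7$, which is below the limit $3/5$ of \cite{Div}. For $N=44$ the bound
is $1/6$, below the figure claimed in \cite{WZ}, and for $N=800$ it is less
than $1\%$.

This argument relies on nearly perfect interference. To include arbitrary
decoherence we need a second inequality, which will also show that
(\ref{nogo}) is tight. Let $m\ge2$. We keep $z_k=q^k$ for $k=1,\dots,m-1$, but
setting $0$ is now detection without displacement, for which $E_{00}=E_{01}=0$
and $E_{11}=1$. With all sums over $k$ running from $1$ to $m-1$, define
\begin{equation}
\mu=\sum_kp_kz_k,\qquad \beta=\sum_kp_kz_k^2,\qquad
\kappa=\Big(\frac q{q-1}\Big)^2,\qquad v=\mu^2+\kappa\beta .
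\end{equation}
By (\ref{weak}), $\mu\to0$ and $\beta\to m-1$ as $q\to\infty$, and so
\begin{equation}
\beta^2/v\to m-1 .
\label{ratio}
\end{equation}
To each observer we assign two affine functions of the outcomes,
\begin{equation}
g_j=\sum_kz_ka_j(k)-\mu,\qquad h_j=\mu^2+\kappa\sum_kz_k^2a_j(k).
\end{equation}
They satisfy $g_j^2\le h_j$ for every assignment of outcomes. Indeed, the sum
$s=\sum_kz_ka_j(k)$ and $\mu$ are non-negative, so $g_j^2\le s^2+\mu^2$.
Moreover, $s$ is part of a geometric series and is at most $q/(q-1)$ times its
largest term, so $s^2\le\kappa\sum_kz_k^2a_j(k)$. For $T>0$ consider
\begin{equation}
B_N=\int_{-T}^{T}\Big(1-\frac{|\theta|}T\Big)
\Big\langle\prod_{j}X_j(\theta)\Big\rangle\,d\theta,\qquad
X_j(\theta)=1-a_j(0)+\frac{i\theta g_j}{\sqrt N}-\frac{\theta^2h_j}{2N}.
\label{B}
\end{equation}
Each $X_j$ is affine in the outcomes of observer $j$, and $X_j(-\theta)$ is the
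complex conjugate of $X_j(\theta)$. Thus $B_N$ is a real linear combination of
joint click probabilities with at most one setting per observer, that is, a
Bell expression.

To bound it, fix all the numbers $a_j(k)$. The error terms below are uniform in
these numbers and in $|\theta|\le T$, with constants that depend only on $m$,
$q$ and $T$. If $a_j(0)=0$, Taylor expansion gives
\begin{equation}
X_j(\theta)=\exp\Big[\frac{i\theta g_j}{\sqrt N}
-\frac{\theta^2(h_j-g_j^2)}{2N}\Big]+O(N^{-3/2}),
\label{taylor}
\end{equation}
and the exponential has modulus at most $1$. If $a_j(0)=1$, then
$X_j=O(N^{-1/2})$. Consequently the product of the $X_j$ is $O(N^{-1/2})$ when
$a_j(0)=1$ for at least one $j$. Otherwise, replacing the factors one at a time
by means of (\ref{taylor}), we get
\begin{equation}
\prod_jX_j(\theta)=e^{i\theta G-\theta^2V/2}+O(N^{-1/2}),\qquad
G=\frac1{\sqrt N}\sum_jg_j,\qquad V=\frac1N\sum_j(h_j-g_j^2)\ge0 .
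\end{equation}
The exponential is the average of $e^{i\theta x}$ over a normal distribution of
$x$ with mean $G$ and variance $V$. Its contribution to (\ref{B}) is
non-negative, because
$\int_{-T}^T(1-|\theta|/T)e^{i\theta x}d\theta=2(1-\cos Tx)/(Tx^2)\ge0$.
Therefore every local realistic theory obeys
\begin{equation}
B_N\ge-\frac{c}{\sqrt N},
\label{ineq2}
\end{equation}
with a constant $c=c(m,q,T)$ that does not depend on $N$.

The quantum value is obtained by replacing each $a_j(k)$ with the corresponding
click operator. By (\ref{effect}), $X_j$ becomes an operator with
\begin{equation}
X_{00}=1-\frac{\theta^2v}{2N},\qquad
X_{01}=X_{10}=\frac{i\theta\beta}{\sqrt N}+O(N^{-1}),\qquad
X_{11}=O(N^{-1/2}).
\end{equation}
Equation (\ref{trace}) now gives, uniformly in $|\theta|\le T$,
\begin{equation}
(1-\eta)X_{00}^N+\eta X_{11}X_{00}^{N-1}+\eta l(N-1)X_{01}X_{10}X_{00}^{N-2}
\ \xrightarrow{\,N\to\infty\,}\
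\big(1-\eta-\eta l\beta^2\theta^2\big)e^{-v\theta^2/2}.
\label{char}
\end{equation}
By dominated convergence,
\begin{equation}
\lim_{T\to\infty}\lim_{N\to\infty}B_N
=\sqrt{\frac{2\pi}v}\,\Big(1-\eta-\eta l\frac{\beta^2}v\Big).
\label{limit}
\end{equation}
Suppose that $\eta l(m-1)>1-\eta$. By (\ref{ratio}) we can fix $q$ so that
(\ref{limit}) is negative, and then fix $T$ so that $\lim_NB_N<0$. The local
bound in (\ref{ineq2}) tends to zero, so it is violated for all sufficiently
large $N$. Together with (\ref{nogo}) this proves that {\em the state
(\ref{state}) violates a Bell inequality with $m$ settings per observer, for
some $N$, if and only if}
\begin{equation}
\eta>\eta_{CRIT}=\frac1{1+l(m-1)} .
\label{result2}
\end{equation}
{\em When this holds, all sufficiently large $N$ will do, and displacements
with on/off detectors suffice.} In particular, for any $\eta>0$ and $l>0$ there
is a violation with finitely many observers and settings. For $l=1$ the
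threshold is $1/m$. No other state of light can do better against pure loss,
since any $m$ measurements are jointly measurable behind a channel of
transmittivity at most $1/m$ \cite{Mehboudi}.

The case $m=2$, $l=1$ contradicts the conjecture of \cite{Div}, so we add an
independent elementary check. Let each observer measure either the photon
number $a_j\in\{0,1\}$ or the Pauli observable $\sigma_x$, with result
$x_j=\pm1$, and let $S=\sum_jx_j$. For an integer $t\ge0$, the condition
$|S-x_j|\le t$ implies $|S|\le t+1$. The counting used for (\ref{step1}) then
gives the Bell inequality
\begin{equation}
\sum_jP\big(a_j=1,\,|S-x_j|\le t\big)\le P\big(|S|\le t+1\big)
+\sum_{i<j}P(a_i=a_j=1).
\label{two}
\end{equation}
For our state the last sum vanishes. The left-hand side is $\eta$ times the
probability that a sum of $N-1$ fair signs lies in $[-t,t]$, and a string
$x_1,\dots,x_N$ has probability $2^{-N}(1-\eta+\eta S^2/N)$. Let $N\to\infty$
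with $N-t$ odd. The two sides of (\ref{two}) contain $t+1$ and $t+2$ central
binomial probabilities, which are all asymptotically equal. Thus (\ref{two}) is
violated for large $N$ if $\eta>(t+2)/(2t+3)$. The values $t=0$ and $t=1$
reproduce the known thresholds $2/3$ and $3/5$. The value $t=2$ already gives
$4/7$, and the sequence tends to $1/2$.

The results also apply to the loss of particles. Keeping $N$ qubits of a
$K$-qubit $W$ state leaves (\ref{state}) with $\eta=N/K$ and $l=1$. The
persistency of nonlocality \cite{BV} is the least number of qubits whose
removal makes the state local. For two settings and large $K$ it was known to
lie between $2K/5$ and $K/2$ \cite{Div}. Lowering $\eta$ only admixes the
vacuum, so a violation at one value of $\eta$ implies a violation at all higher
values, for the same $N$. Hence (\ref{result2}) shows that the persistency for
$m$ settings is $(1-1/m)K+o(K)$. With no restriction on the settings,
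(\ref{result1}) gives a violation whenever $N\ge\sqrt{8K}$, so the persistency
exceeds $K-\sqrt{8K}$.

Other routes to low efficiencies should be mentioned. Arbitrarily small
thresholds are known for two particles of high dimension \cite{Massar}, and for
$N$ entangled particles \cite{BHMR,PVB,PV}, where the value $1/m$ can be
approached if $m$ is a power of two \cite{BHMR,MP}. Joint measurements on many
copies reveal the nonlocality of any distillable bipartite state \cite{Copies}.
Our tests use one copy of a state with at most one photon. Dephasing alone was
known not to destroy the nonlocality of $\ket{W}$ \cite{Laskowski}. Mehboudi
{\em et al.} \cite{Mehboudi} showed that displaced on/off measurements remain
incompatible under any loss, and asked whether they can be used for Bell tests.
Incompatible qubit measurements always violate some multipartite inequality
with a suitably chosen state \cite{Plavala}, but this does not say that a
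single photon is such a state. Finally, the limit (\ref{char}) uses the
familiar fact that collective observables of a $W$ state behave like those of
one excited oscillator; see, e.g., \cite{GD}.

In conclusion, neither loss nor decoherence imposes a positive threshold on
single-photon tests of local realism. For a given number of settings the
critical curve is exactly (\ref{result2}). In the coherent case an efficiency
$\eta$ requires no more than about $8/\eta$ observers and $4/\eta$ settings.
The complicated measuring devices of \cite{Bjork,WZ} are not needed.

These are statements about thresholds, and not a practical design. The
violation of (\ref{ineq}) is proportional to $w$, which is extremely small for
large $m$, and we have not estimated the number of observers needed to violate
(\ref{ineq2}). By continuity each violation survives some dark counts, but the
tolerable rate is correspondingly small. We also do not know whether the
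scaling $1/N$ in (\ref{result1}) is optimal, or whether two observers with many
settings can go below $1/\sqrt2$.

\end{document}
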